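# Killing the Galois cohomology of $\mathbf B$ by iterated primitives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colmez, Gilles and Nizioł have enlarged the ring $\mathbf B$ of analytic functions on the Fargues–Fontaine curve $Y_{\rm FF}$ to a period ring $\mathbf B_{\rm pFF}$ without higher Galois cohomology. We give a short proof of their theorem. It rests on a description of $\mathbf B_{\rm pFF}$ by iterated primitives of cocycles, all taken in the single ring $\mathbf B^I[\log\tilde p]$ attached to a thin annulus.

**Contents.** Introduction — 1. Galois cohomology of the rings $\mathbf B^J$ — 2. The ring $\mathbf B_{\rm pFF}$ — Appendix A. Frobenius and the embedding in $\mathbf B_{\rm pdR}$

## Introduction

The $C_{\rm dR}$ and $C_{\rm st}$ conjectures with compact support express the de Rham and Hyodo–Kato cohomologies of a $p$-adic analytic variety as a derived Hom from its compactly supported pro-étale cohomology into a period ring (see [CGN], and [CGLN] for the resulting comparison theorems). That ring must have no higher Galois cohomology. On the de Rham side, $\mathbf B_{\rm dR}[\log t]$ will do. On the Hyodo–Kato side, Colmez, Gilles and Nizioł construct four extensions of $\mathbf B[\log\tilde p]$ and prove the following result, in which $N=-d/d\log\tilde p$.

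**Theorem** ([CGN, Th. 3.19]). *Let $\Lambda$ be one of $\mathbf B^+_{{\rm pFF},K}$, $\mathbf B_{{\rm pFF},K}$, $\mathbf B^+_{\rm pFF}$, $\mathbf B_{\rm pFF}$. Then $\Lambda$ is stable under $N$, and*
$$H^0(G_K,\Lambda)=F,\qquad H^i(G_K,\Lambda)=0\quad(i\ge1).$$

Their proof builds a universal weighted polynomial algebra over each annulus and embeds these algebras in one another. It then determines their graded pieces and the cohomology in each weight, and passes to the limit over the annuli by showing that several $\mathrm R^1\varprojlim$ vanish.

In this note we prove the theorem, for the same rings, without these steps. We fix an annulus on which $t$ is invertible and work inside $\Omega=\mathbf B^I[\log\tilde p]$, where every $1$-cocycle has a primitive. Over a larger annulus, we *define* the elements of weight $\le m+1$ as the span of the primitives of cocycles of weight $\le m$. The theorem (Th. 2.4) then follows from two observations.

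- A primitive in $\Omega$ is chosen once and serves for all annuli, so in degree $1$ there is nothing to glue.
- In degrees $\ge2$, the cohomology of *every* Fréchet $\mathbf B$-module vanishes (Lemma 1.1), so the structure of the ring plays no role.

The required information on $H^1(G_K,\mathbf B^J)$ is also an input of the original proof [CGN, Rem. 3.7]. We prove it in §1 from the classical Tate–Sen decomposition. In §2.4 we check that our rings are those of [CGN]. The appendix, which the theorem does not need, recovers their Frobenius and their embedding in $\mathbf B_{\rm pdR}$.

Several ideas come from [CGN]: the use of $\Omega$ to define $N$, the intersection over annuli at fixed weight, and the treatment of poles (their Lemmas 3.3 and 3.8). Our definition of the weight appears there as a property (Lemma 2.4(ii)). Recording iterated primitives by their expansions on one annulus, with a logarithm adjoined, is familiar from Coleman integration [Cn]. No result of [CGN] is used in the proofs.

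## 1. Galois cohomology of the rings $\mathbf B^J$

### 1.1. Notation and recollections

Let $\kappa$ be a countable perfect field of characteristic $p$, let $F=W(\kappa)[\frac1p]$, and let $K/F$ be finite and totally ramified. Write $C$ for the completion of $\overline K$ and $\chi$ for the cyclotomic character. The letter $L$ denotes a finite Galois extension of $K$, and $F_L=L\cap F^{\rm nr}$. Whatever is proved for $(K,F)$ applies to $(L,F_L)$.

Put $\mathbf A_{\rm inf}=W(\mathcal O_{C^\flat})$, $\tilde p=[p^\flat]$ and $t=\log[\varepsilon]$. For $r>0$, let $v_r$ be the Gauss valuation on $\mathbf A_{\rm inf}[\frac1p,\frac1{\tilde p}]$ with $v_r(p)=1$ and $v_r(\tilde p)=r$. Its completion for the $v_r$ with $r$ in an interval $J$ is $\mathbf B^J=\mathcal O(Y_{\rm FF}^J)$. Our intervals have distinct positive rational endpoints; those called $J$ are open and those called $D$ are compact. Thus $\mathbf B^J=\varprojlim_{D\subset J}\mathbf B^D$ and $\mathbf B=\varprojlim_J\mathbf B^J$.

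We write $\ell$ for the variable $\log\tilde p$. If $\sigma(\tilde p)=[\varepsilon]^{{\rm Kum}(\sigma)}\tilde p$, then $\sigma(\ell)=\ell+{\rm Kum}(\sigma)\,t$.

Cochains are continuous. A cochain with values in an increasing union of Fréchet spaces is a continuous map into one of them (see Rem. 2.5). Short exact sequences of Fréchet modules give long exact sequences. Restriction to an open subgroup is injective on cohomology, since we are in characteristic $0$. We write $\partial x$ for the cocycle $\sigma\mapsto\sigma(x)-x$, and call $x$ a *primitive* of it.

After replacing $K$ by $K(\mu_{p^n})$ with $n\gg0$, the following condition holds:

$$K(\mu_{p^\infty})/K\ \text{ is a totally ramified $\mathbf Z_p$-extension.}\tag{$*$}$$

Under $(*)$, we put $H=\ker\chi\subset G_K$ and fix a topological generator $\gamma$ of $G_K/H$. The group $H$ is the absolute Galois group of the perfect field $(C^\flat)^H$ [Wi].

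We use three further classical results.

**(A)** (Tate [Ta].) We have $H^0(G_K,C)=K$ and $H^1(G_K,C)=K\cdot\log\chi$. If $j\ne0$, then $H^0(G_K,C(j))=H^1(G_K,C(j))=0$.

**(B)** (Fargues–Fontaine [FF, Th. 2.5.1, Prop. 10.1.1].) The ring $\mathbf B^D$ is a principal ideal domain whose maximal ideals are the classical points of $Y^D_{\rm FF}$, and restriction to a smaller interval is injective. The zeros of $t$ are simple, with residue field $C$; there is one at each radius $r\in p^{\mathbf Z}$ and no other. They are the only classical points with finite $G_K$-orbit. In particular, $t\mathbf B^J$ is closed and $\mathbf B^J/t\mathbf B^J=C^d$, where $d=|J\cap p^{\mathbf Z}|$.

**(C)** (Tate–Sen decomposition: [Be2, Prop. 1.1.12] and [Co, Prop. 7.5].) Under $(*)$, there is a $\gamma$-stable decomposition $(\mathbf B^D)^H=A\oplus X$ with the following properties.

- $A$ is a closed subalgebra containing $[\varepsilon]^{\pm1}$ and $t$, and $X$ is an $A$-submodule on which $\gamma-1$ is bijective.
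- There are $T\in A^\times$ and $\lambda>0$ such that $A$ consists of the convergent series $\sum_{j\in\mathbf Z}a_jT^j$ with $a_j\in F$, and $v_r(\sum a_jT^j)=\min_j(v_p(a_j)+j\lambda r)$ for $r\in D$.

In the usual notation, $T=\varphi^{-n}(\pi_K)$ and $X$ is the kernel of the normalized trace $R_{K,n}$, for some $n\gg0$.

### 1.2. Vanishing in degrees $\ge2$

The next lemma is Tate's almost étale descent, arranged so as to apply directly to Fréchet modules.

**Lemma 1.1.** *Let $M$ be a Fréchet $\mathbf B$-module with a continuous semilinear action of $G_K$. Then $H^i(G_K,M)=0$ for $i\ge2$. Under $(*)$, we have $H^1(G_K,M)=M^H/(\gamma-1)M^H$, functorially in $M$.*

*Proof.* We may assume $(*)$. Choose a basis $H=H_0\supset H_1\supset\cdots$ of open normal subgroups of $H$. Let $\mathfrak m_n$ be the maximal ideal of the valuation ring of $(C^\flat)^{H_n}$. The trace $\mathfrak m_{n+1}\to\mathfrak m_n$ is onto, because its image is a nonzero ideal stable under $p$-th roots. By $p$-adic approximation, so is the trace $W(\mathfrak m_{n+1})\to W(\mathfrak m_n)$. Starting from $\alpha_0=[\varepsilon-1]\in\mathbf B^\times$, choose $\alpha_n\in W(\mathfrak m_n)$ compatible under the traces.

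For a continuous map $f:H\to M$, put
$$\int f(h)\,dh=\alpha_0^{-1}\lim_n\sum_{h\in H/H_n}h(\alpha_n)f(h).$$
The limit exists and does not depend on the coset representatives, because $f$ is uniformly continuous and $\mathbf A_{\rm inf}$ is bounded in $\mathbf B$. This integral is continuous, $H$-equivariant, and the identity on constants. Integrating homogeneous cochains in their first variable therefore contracts the cochain complex of $H$, continuously, onto $M^H$. By Hochschild–Serre, $H^i(G_K,M)=H^i(G_K/H,M^H)$. These groups are computed by the two-term complex $\gamma-1:M^H\to M^H$. ∎

### 1.3. Cocycles divisible by $t$

The following is an analogue, for annuli, of [Co, Prop. 10.7]. The operator $\nabla$ in the proof is that of [Be1].

**Proposition 1.2.** (i) *We have $(\mathbf B^J)^{G_K}=F$, and $\partial\ell$ has no primitive in $\mathbf B^J$.*

(ii) *Every $c\in Z^1(G_K,t\mathbf B^J)$ has a primitive $b+a\ell$ with $b\in\mathbf B^J$ and $a\in F$.*

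*Proof.* Both statements descend from $L$ to $K$. This is clear for (i). For (ii), injectivity of restriction gives a primitive $b+a\ell\in\mathbf B^J\oplus F_L\ell$. The coefficient $\sigma(a)-a$ of $\ell$ in $c_\sigma$ vanishes, so $a\in F$. We may thus assume $(*)$.

Let $D\subset J$ be compact, and choose a compact $D'\subset J$ whose interior contains $D$. Write $(\mathbf B^{D'})^H=A\oplus X$ as in (C). The closure $\overline A$ of $A$ in $\mathbf B^D$ is the ring of Laurent series in $T$ on a strictly smaller annulus.

For $k\gg0$, the element $g=\gamma^{p^k}$ satisfies $v_r(g(T)/T-1)\ge2$ for all $r\in D'$. Hence $g-1$ raises valuations by at least $2$ on $A$ and on $\overline A$. So $\nabla=\log g$ converges on both rings to a continuous $F$-linear derivation, and $\nabla=(\gamma-1)U$ for an operator $U$ commuting with $\gamma$. We have $\nabla=\delta\,\frac d{dT}$ with $\delta=\nabla(T)\in A$. The identity $\nabla[\varepsilon]=\log\chi(g)\cdot t\,[\varepsilon]$ shows that $\delta$ divides $t$ in $A$.

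(i) An invariant of $\mathbf B^{D'}$ lies in $A$ and is killed by $\nabla$, so it lies in $F$. This holds for every compact interval, in particular for $D$.

Suppose that $\partial b=\partial\ell$ with $b\in\mathbf B^D$. For $n\gg0$, the series $e=\exp(p^nb)$ converges, with $v_r(e)=0$ on $D$ and $\sigma(e)=[\varepsilon]^{p^n{\rm Kum}(\sigma)}e$. Then $\tilde p^{\,p^n}/e$ is invariant, so it belongs to $F$. This is absurd, since its valuation $p^nr$ depends on $r\in D$. Thus (i) holds for $\mathbf B^D$, and hence for $\mathbf B^J$.

(ii) Termwise integration of an element of $A$ converges in $\overline A$, apart from the term in $T^{-1}$. Therefore
$$tA\subset\delta A\subset\nabla\overline A+F\,\delta T^{-1}\subset(\gamma-1)\overline A+F\,\delta T^{-1}.$$
Moreover, $tX\subset X=(\gamma-1)X$. By Lemma 1.1, the image of $H^1(G_K,t\mathbf B^{D'})$ in $H^1(G_K,\mathbf B^D)$ has dimension $\le1$ over $F$. It contains the nonzero class of $\partial\ell$. So $c$ has a primitive in $\mathbf B^D\oplus F\ell$, unique up to $F$ by the proof of (i). Letting $D$ increase to $J$ and adjusting the constants, we obtain a primitive in $\mathbf B^J\oplus F\ell$. ∎

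### 1.4. The ring $\Omega$

Let $I=\,]\frac1p,\frac1p+\frac1{p^2}[$, the interval called $I_2$ in [CGN]. Until the appendix, we use only that $I\cap p^{\mathbf Z}=\emptyset$, so that $t$ is a unit in $\mathbf B^I$. Put
$$\Omega=\mathbf B^I[\ell],\qquad N=-\tfrac d{d\ell}.$$
The ring $\Omega$ is the union of the Fréchet spaces of polynomials of bounded degree, and $N$ commutes with $G_K$.

**Corollary 1.3.** *We have $\Omega^{G_K}=F$ and $H^1(G_K,\Omega)=0$.*

*Proof.* Applying a power of $N$ to an invariant of positive degree would give an invariant $a\ell+b$ with $a\ne0$. Then $a\in F$, and $-b/a$ is a primitive of $\partial\ell$, contrary to Prop. 1.2(i). So $\Omega^{G_K}=F$.

Let $c$ be a cocycle of degree $\le m$ in $\ell$. Its coefficient of $\ell^m$ is a cocycle in $\mathbf B^I=t\mathbf B^I$, hence equals $\partial(b+a\ell)$ with $a\in F$. Then $c-\partial\big(b\ell^m+\frac a{m+1}\ell^{m+1}\big)$ has degree $<m$, and we conclude by induction. ∎

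## 2. The ring $\mathbf B_{\rm pFF}$

From now on $J\supset I$, so that $\mathbf B^J\subset\Omega$.

### 2.1. Unipotent modules

A finite free $\mathbf B^J$-module has a natural Fréchet topology. Linear and bilinear maps from such modules to topological $\mathbf B^J$-modules are continuous. We call such a module $P$ *unipotent* if it has a continuous semilinear action of $G_K$ and a basis $e_1,\dots,e_n$ such that each $\partial e_i$ takes values in $\sum_{k<i}\mathbf B^Je_k$. Put $\mathcal K={\rm Fr}(\mathbf B^J)$.

**Lemma 2.1.** *Let $P$ be unipotent.*

(i) *$H^1(G_K,P)$ is finite-dimensional over $F$.*

(ii) *$H^i(G_K,t^{-j}P/P)=0$ for $i=0,1$ and $j\ge0$.*

(iii) *$\big((\mathcal K\otimes P)/P\big)^{G_K}=0$.*

*Proof.* By dévissage we may take $P=\mathbf B^J$. Part (i) follows from the exact sequence $0\to t\mathbf B^J\to\mathbf B^J\to C^d\to0$, Prop. 1.2(ii) and (A). Part (ii) follows from (A), since $t^{-j}\mathbf B^J/\mathbf B^J$ is a successive extension of modules $C(-k)$ with $k\ge1$.

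For (iii), let $f\in\mathcal K$ be invariant modulo $\mathbf B^J$. Its poles in any $Y_{\rm FF}^D$ form a finite $G_K$-stable set, so they are zeros of $t$ by (B). As $t$ has finitely many zeros in $Y^J_{\rm FF}$, we get $f\in t^{-j}\mathbf B^J$ for some $j$. Then $f\in\mathbf B^J$ by (ii). ∎

**Corollary 2.2.** *Let $P\subset\Omega$ be unipotent, and let $x\in\Omega\setminus P$ satisfy $\partial x\in Z^1(G_K,P)$. Then the sum $P+\mathbf B^Jx$ is direct, and is therefore unipotent.*

*Proof.* Otherwise $x$ would lie in $\mathcal K\otimes P$ and be invariant modulo $P$, contradicting Lemma 2.1(iii). ∎

### 2.2. Construction of $\mathbf B_{\rm pFF}$

Put $M^J_{-1}=0$ and define, for $m\ge0$,
$$E^J_m=\{x\in\Omega\ :\ \partial x\in Z^1(G_K,M^J_{m-1})\},\qquad M^J_m=\text{the $\mathbf B^J$-span of }E^J_m.$$
Thus $E_0^J=F$ and $M_0^J=\mathbf B^J$.

Each $M^J_m$ is unipotent, and so carries the topology needed to define the next one. Indeed, suppose that $M^J_m$ is unipotent, with $m\ge0$. Then $E^J_{m+1}\supset M^J_m$. Since $\Omega^{G_K}=F\subset M^J_m$, the map $\partial$ embeds $E^J_{m+1}/M^J_m$ in the finite-dimensional space $H^1(G_K,M^J_m)$. So $M^J_{m+1}$ is obtained from $M^J_m$ by finitely many applications of Cor. 2.2.

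We write $E^J_{L,m}$ and $M^J_{L,m}$ for the subspaces of $\Omega$ obtained with $G_L$ in place of $G_K$.

**Lemma 2.3.** (i) *We have $M^J_m\cdot M^J_n\subset M^J_{m+n}$ and $N(M^J_m)\subset M^J_{m-1}$.*

(ii) *The spaces $E^J_{L,m}$ and $M^J_{L,m}$ are $G_K$-stable. They grow with $L$ and shrink as $J$ grows.*

*Proof.* Let $x\in E^J_m$ and $y\in E^J_n$. We have
$$\partial(xy)_\sigma=(\partial x)_\sigma\,\sigma(y)+x\,(\partial y)_\sigma,\qquad \partial(Nx)=N\circ\partial x.$$
By induction on $m+n$, the first formula gives $xy\in E^J_{m+n}$. Since $N$ kills $M_0^J$, induction on $m\ge1$ and the second formula give $Nx\in E^J_{m-1}$. This proves (i).

Part (ii) follows from the definition by induction on $m$. For the stability, use $\partial(\tau x)_\sigma=\tau\big((\partial x)_{\tau^{-1}\sigma\tau}\big)$, where $\tau\in G_K$ and $\sigma\in G_L$. ∎

Give $M_{L,m}=\bigcap_{J\supset I}M^J_{L,m}$ the projective limit topology. It is a Fréchet $\mathbf B$-module with a continuous action of $G_K$. Put
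$$\mathbf B^+_{{\rm pFF},L}=\bigcup_mM_{L,m},\qquad \mathbf B^+_{\rm pFF}=\bigcup_L\mathbf B^+_{{\rm pFF},L},$$
and define $\mathbf B_{{\rm pFF},L}$ and $\mathbf B_{\rm pFF}$ by inverting $t$. By Lemma 2.3, these are $G_K$-stable subrings of $\Omega$. They contain $\mathbf B[\ell]$, since $\ell\in E^J_{L,1}$ for all $J$.

### 2.3. Galois cohomology of $\mathbf B_{\rm pFF}$

**Theorem 2.4.** *Let $\Lambda$ be one of $\mathbf B^+_{{\rm pFF},L}$, $\mathbf B_{{\rm pFF},L}$, $\mathbf B^+_{\rm pFF}$, $\mathbf B_{\rm pFF}$. Then $\Lambda$ is stable under $N$, and*
$$H^0(G_K,\Lambda)=F,\qquad H^i(G_K,\Lambda)=0\quad(i\ge1).$$

*Proof.* Stability under $N$ follows from Lemma 2.3(i), and $F\subset\Lambda^{G_K}\subset\Omega^{G_K}=F$. The ring $\Lambda$ is a union of Fréchet $\mathbf B$-modules $t^{-j}M_{L,m}$, with $j=0$ for the rings marked $+$. Lemma 1.1 therefore gives the vanishing for $i\ge2$.

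Let $c\in Z^1(G_K,t^{-j}M_{L,m})$. By Cor. 1.3, $c=\partial x$ for some $x\in\Omega$. It suffices to show that $x\in t^{-j}M_{L,m+1}$.

Fix $J$. By Lemma 2.1(ii) for $G_L$, there is $y\in t^{-j}M^J_{L,m}$ such that the restriction of $\partial(x-y)$ to $G_L$ lies in $Z^1(G_L,M^J_{L,m})$. This says that $x-y\in E^J_{L,m+1}$, whence $t^jx\in M^J_{L,m+1}$. Since $x$ does not depend on $J$, we get $t^jx\in M_{L,m+1}$. ∎

**Remark 2.5.** Our cochains are exactly those continuous for the inductive limit topology on $\Lambda$. Indeed, let $L\subset L'$ and $m\le m'$. Adjoining the vectors of a unipotent basis one at a time, Cor. 2.2 shows that $M^J_{L,m}$ is a direct summand of the $\mathbf B^J$-module $M^J_{L',m'}$. Multiplication by $t$ is a closed embedding, and projective limits preserve closed embeddings. So $\Lambda$ is a strict countable inductive limit of Fréchet spaces, and each of its compact subsets lies in one of them.

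### 2.4. Comparison with the universal construction

**Lemma 2.6.** *The $M^J_m$ form the only sequence $\mathbf B^J=P_0\subset P_1\subset\cdots$ of finite free $G_K$-stable $\mathbf B^J$-submodules of $\Omega$ such that, for all $m$:*

(a) *$P_{m+1}$ is generated by primitives of elements of $Z^1(G_K,P_m)$;*

(b) *every element of $Z^1(G_K,P_m)$ has a primitive in $P_{m+1}$.*

*Proof.* The $M_m^J$ satisfy (a) by definition and (b) by Cor. 1.3. Conversely, suppose that $P_m=M^J_m$. Then (a) gives $P_{m+1}\subset M^J_{m+1}$, and (b) gives $E^J_{m+1}\subset P_{m+1}+F=P_{m+1}$. ∎

In [CGN, §§2.4, 3.3], a weighted polynomial algebra $\mathbf B^J_{\rm uni}$ over $\mathbf B^J$ is embedded equivariantly in $\Omega$. The ring $\mathbf B^+_{{\rm pFF},K}$ is defined there as $\bigcup_m\bigcap_JP^J_m$, where $P_m^J$ is the image of the polynomials of weight $\le m$.

By the definition of that algebra, a variable of weight $m+1$ is a primitive of a cocycle of weight $\le m$. The same then holds for monomials, which gives (a). The variables of weight $m+1$ are chosen precisely so that (b) holds. Hence $P^J_m=M^J_m$, and likewise over each $L$. The rings of §2.2 are thus those of [CGN], with the same topology, Galois action and operator $N$. This proves the theorem of the introduction.

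## Appendix A. Frobenius and the embedding in $\mathbf B_{\rm pdR}$

### A.1. Extending homomorphisms

In this subsection, $J$ is the interval $I_1=\,]\frac1p,1+\frac1p[$, which contains $I$, $pI$ and $1$. Let $S$ be one of the domains
$$\Omega'=\mathbf B^{pI}[\ell],\qquad \mathbf B^+_{\rm pdR}=\mathbf B^+_{\rm dR}[\log t],\quad\text{where }\partial\log t=\log\chi.$$
Both contain $\mathbf B^J$. Both receive an equivariant map from $\mathbf B^J[\ell]$, which sends $\ell$ to $\log(\tilde p/p)$ in the second case.

We have $H^1(G_L,S)=0$ for every $L$. For $\Omega'$, this is Cor. 1.3 with $pI$ in place of $I$. For $\mathbf B^+_{\rm pdR}$, (A) and the $t$-adic filtration give $H^1(G_L,\mathbf B^+_{\rm dR})=L\cdot\log\chi$, and the proof of Cor. 1.3 applies with $\log t$ in place of $\ell$.

**Lemma A.1.** *Let $f$ be an equivariant linear map from a $G_L$-unipotent module $P$ to a torsion-free $\mathbf B^J$-module. If $f$ is injective on $P^{G_L}$, then it is injective.*

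*Proof.* Otherwise, choose $z=e_i+\sum_{k<i}b_ke_k\in\mathcal K\otimes\ker f$ with $i$ minimal. Minimality forces $\partial z=0$. By Lemma 2.1(iii), $z\in P^{G_L}$. Since $f(z)$ is torsion, it is zero, a contradiction. ∎

The next proof combines the Ostrowski–Kolchin argument for the algebraic independence of primitives [Ko] with averaging as in [CGN, Lemma 3.17].

**Proposition A.2.** *The map $\mathbf B^J[\ell]\to S$ extends to an injective $G_K$-equivariant ring homomorphism $u:\bigcup_{L,m}M^J_{L,m}\to S$.*

*Proof.* Call a $G_L$-algebra $\mathbf B^J[X_1,\dots,X_n]$ *triangular* if each $\partial X_i$ is a continuous cocycle of bounded degree in $\mathbf B^J[X_1,\dots,X_{i-1}]$. Giving the variables rapidly increasing weights shows that such an algebra is a union of unipotent modules. If its invariants are the field $F_L$, Lemma A.1 shows that every equivariant $\mathbf B^J$-algebra map from it to $\Omega$ or $S$ is injective.

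Choose $L_1\subset L_2\subset\cdots$ with union $\overline K$. Starting from $\mathbf B^J[\ell]$, adjoin in turn $E^J_{L_n,1},\dots,E^J_{L_n,n}$, for $n=1,2,\dots$. This exhausts $\bigcup M^J_{L,m}$. At a given step we have, inductively, a $G_K$-stable algebra $R\supset M^J_{L,m-1}$ which is triangular for $G_L$, and a $G_K$-equivariant map $u:R\to S$. We must adjoin $E=E^J_{L,m}$.

Let $x_1,\dots,x_s\in E$ lift an $F_L$-basis of $(R+E)/R$. Let $G_L$ act on $R[X_1,\dots,X_s]$ by $\partial X_i=\partial x_i$. An invariant of positive degree would yield, by differentiation, an invariant $a+\sum\lambda_iX_i$, with $\lambda_i\in R^{G_L}=F_L$ not all zero. Then $a+\sum\lambda_ix_i\in\Omega^{G_L}\subset R$, contrary to the choice of the $x_i$. So the invariants are $F_L$, and $R[X_1,\dots,X_s]\to R[E]$ is an isomorphism. In particular, $R[E]$ is triangular.

Extending $u$ to the ring $R[E]$ therefore amounts to extending it $F_L$-linearly to $R+E$. Sending $x_i$ to a primitive of $u\circ\partial x_i$ in $S$ gives a $G_L$-equivariant linear extension $u'$. The average of the $\tau u'\tau^{-1}$ over $\tau\in G_K/G_L$ is a $G_K$-equivariant one. The resulting map $R[E]\to S$ is injective by the first paragraph. ∎

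### A.2. Application to $\mathbf B_{\rm pFF}$

**Corollary A.3.** (i) *The map $\mathbf B[\ell]\to\mathbf B^+_{\rm dR}$ extends to a $G_K$-equivariant embedding $\mathbf B^+_{\rm pFF}\hookrightarrow\mathbf B^+_{\rm pdR}$.*

(ii) *The Frobenius of $\mathbf B[\ell]$, with $\varphi(\ell)=p\ell$, extends to a $G_K$-equivariant automorphism of $\mathbf B^+_{\rm pFF}$ which induces a homeomorphism of each $M_{L,m}$.*

*Both maps extend after inverting $t$.*

*Proof.* For (i), take $S=\mathbf B^+_{\rm pdR}$ and restrict $u$.

For (ii), take $S=\Omega'$. Let $\widetilde M^J_{L,m}\subset\Omega'$ be the modules of §2.2 for $pI$ in place of $I$. For every $J\supset I_1$, Lemma 2.6 applied in $\Omega'$ gives $u(M^J_{L,m})=\widetilde M^J_{L,m}$. Frobenius is an equivariant isomorphism $\varphi:\Omega'\to\Omega$ carrying $\mathbf B^J$ onto $\mathbf B^{p^{-1}J}$, hence $\widetilde M^J_{L,m}$ onto $M^{p^{-1}J}_{L,m}$. So $\varphi\circ u$ maps $M^J_{L,m}$ homeomorphically onto $M^{p^{-1}J}_{L,m}$. Intersecting over $J$ gives the result. ∎
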